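# A solar and atmospheric non-unitary constraint for long-baseline neutrino experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for non-unitary mixing in long-baseline beams rely on an outside limit on $\alpha_{11}$, the normalisation of the electron row of the mixing matrix. The best oscillation limit comes from solar neutrinos. We show that the response of an atmospheric sample to $\alpha_{11}$ is the opposite of its response to $\alpha_{22}$, up to an explicit remainder that is mostly an overall normalisation. This turns Super-Kamiokande's published measurement of muon-sterile mixing into a constraint on $\alpha_{11}$. Combining it with solar data, with the other non-unitary parameters switched off, gives $1-\alpha_{11}<0.016$ at 99% credibility under a conservative allowance for the remainder, and $0.011$ if the remainder is neglected. The limit previously proposed for long-baseline use is $0.046$, and the reference solar analysis gives $0.025$ in the same convention. These numbers apply to sterile states that are produced and average out. For leptons too heavy to be produced, where the solar flux deficit cancels, we estimate a limit of $0.030$–$0.043$.

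## I. Introduction

DUNE and Hyper-Kamiokande will measure $\nu_e$ appearance to a few percent, which is enough to test whether the $3\times3$ lepton mixing matrix is unitary. A long-baseline (LBL) experiment has too few channels to determine every parameter of a non-unitary model, so some must be supplied from outside.

López Moreno [1] constructed such an input from Borexino, SNO and KamLAND data. In that work the solar survival probability acquires a factor $\alpha_{11}^4$, and the fit gives $1-\alpha_{11}<0.046$ at 99% credibility.

Two other results set the current state of the problem. First, Blennow et al. [3,4] showed that the factor $\alpha_{11}^4$ cancels for heavy neutral leptons (HNLs) that cannot be produced, because fluxes and cross sections are calibrated on weak decays. It survives when the sterile states are produced and their oscillations average out. We call these the *heavy* and *averaged* regimes, and the limit of Ref. [1] belongs to the second. Second, Goldhagen et al. [5] obtained a stronger limit in the averaged regime from the full solar data set.

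Solar limits depend on absolute fluxes. The ratio of atmospheric $\nu_e$ and $\nu_\mu$ rates is known more precisely, and its dependence on sterile mixing was described by Maltoni and Schwetz [6]. Super-Kamiokande (SK) used it to limit $|U_{\mu4}|^2$, and noted that a non-zero $|U_{e4}|^2$ would weaken that limit [7]. The closest earlier work is that of Dentler et al. [8]. They observed that an outside constraint on either element strengthens the atmospheric bound on the other, and found $|U_{e4}|^2\lesssim0.1$ at 99% C.L. (2 d.o.f.) with their own error model.

Here we transfer SK's own likelihood, with its full treatment of systematics, to $\alpha_{11}$, and bound what is lost in the transfer. No events are refitted or simulated: every limit follows in closed form from published numbers and stated assumptions.

Section II identifies the inputs an LBL analysis needs and states the published results we use. Section III derives the relation between the two responses and the inequality that transfers the likelihood. Section IV gives the limits.

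## II. The external constraint in LBL experiments

### A. What has to be supplied

We write the mixing matrix of the three light states as $N=AU$, with $U$ unitary and $A=(\alpha_{ij})$ lower triangular [2]. We take $A$ diagonal throughout and define

$$
(\rho_e,\rho_\mu,\rho_\tau)=(\alpha_{11}^2,\alpha_{22}^2,\alpha_{33}^2),\qquad x=1-\rho_e,\qquad d=1-\rho_\mu .
\tag{1}
$$

With one sterile state, $x=|U_{e4}|^2=\sin^2\theta_{14}$. Unless stated otherwise we set $\alpha_{22}=\alpha_{33}=1$, which is the model fitted in Refs. [1,5].

If the sterile oscillations have averaged out at the near detector, the diagonal parameters cancel from the normalisation of $\nu_\mu$ disappearance. They multiply $\nu_e$ appearance by $\rho_e/\rho_\mu$ [3], so an error in this factor biases $\theta_{23}$ and $\delta_{CP}$.

The solar parameters are no longer the obstacle. In a reactor experiment normalised to a near detector, $\alpha_{11}$ cancels [4], apart from a term of order $x^2$ and an $\mathcal O(x)$ rescaling of an already small matter effect. One may therefore use JUNO's values [9],

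$$
\sin^2\theta_{12}=0.3036\pm0.0064,\qquad \Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\ \mathrm{eV}^2 .
\tag{2}
$$

What remains is a constraint on $x$.

### B. Current bounds

**Solar data.** For the GS98 solar model, Ref. [5] finds its best fit at the boundary $x=0$, with

$$
\Delta\chi^2_\odot(0.0212)=2.706,\qquad \Delta\chi^2_\odot(0.0428)=6.635 .
$$

The Feldman–Cousins limits are $x<0.0168$ (90%) and $x<0.0446$ (99%). The first of these, $1-\alpha_{11}<8.4\times10^{-3}$, remains the reference oscillation bound [4,10]. A later solar analysis also prefers $x=0$ [11]. The parabola through the origin and the two points above is

$$
\Delta\chi^2_\odot(x)=1268\,x^2+101\,x .
\tag{3}
$$

All our combined limits fall inside the interpolated range.

**Atmospheric data.** SK fitted 4438 live days of data, about $3.8\times10^4$ events, with $x=0$ and $\Delta m^2_{41}>0.1\ \mathrm{eV}^2$ [7]. Its "sterile vacuum" fit uses

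$$
P_{ee}=P^{3\nu}_{ee},\quad P_{e\mu}=(1-d)P^{3\nu}_{e\mu},\quad P_{\mu e}=(1-d)P^{3\nu}_{\mu e},\quad P_{\mu\mu}=(1-d)^2P^{3\nu}_{\mu\mu}+d^2,
\tag{4}
$$

where $P^{3\nu}$ includes the standard matter effect. The best fit is $\hat d=0.016$, and $d=0$ has $\Delta\chi^2=1.1$. The upper limits are $0.041$ (90%) and $0.054$ (99%).

Each of these three statements determines a Gaussian width:

$$
\frac{0.016}{\sqrt{1.1}}=0.0153,\qquad \frac{0.041-0.016}{1.645}=0.0152,\qquad \frac{0.054-0.016}{2.576}=0.0148 .
$$

Their agreement shows that the profile is close to a parabola on both sides of its minimum. We use

$$
\hat d=0.016,\qquad \sigma=0.0152 .
\tag{5}
$$

## III. Non-unitarity in solar and atmospheric oscillations

Subsections A–C concern the averaged regime. We allow any number of sterile states, with splittings above $0.1\ \mathrm{eV}^2$ and masses well below solar neutrino energies.

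### A. Propagation Hamiltonian and probabilities

Let $(N,\Theta)$ be the three active rows of the full unitary mixing matrix. The matter potential is $V=\mathrm{diag}(v_{cc}-v_{nc},-v_{nc},-v_{nc})$, with $v_{cc}=\sqrt2G_FN_e$ and $v_{nc}=G_FN_n/\sqrt2$.

In the mass basis, the light and sterile blocks are coupled by $N^\dagger V\Theta$. This coupling is suppressed by $2Ev_{cc}/\Delta m^2_{41}$, which is below $10^{-2}$ for solar neutrinos and for GeV neutrinos in the Earth. We drop it. The light block is then $M/2E+N^\dagger VN$, with $M=\mathrm{diag}(m_i^2)$, and conjugating by $U$ gives

$$
\tilde H=\frac{UMU^\dagger}{2E}+A^\dagger VA .
\tag{6}
$$

Let $\tilde S$ be the evolution operator of $\tilde H$, and $S_s$ that of the sterile block. The amplitude for $\nu_\alpha\to\nu_\beta$ is $(A\tilde SA^\dagger+\Theta S_s\Theta^\dagger)_{\beta\alpha}$. The interference between the two terms averages out, leaving the known form [3,12]

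$$
P_{\alpha\beta}=\rho_\alpha\rho_\beta\,|\tilde S_{\beta\alpha}|^2+C_{\alpha\beta},\qquad 0\le C_{\alpha\beta}\le(1-\rho_\alpha)(1-\rho_\beta).
\tag{7}
$$

The bound on $C_{\alpha\beta}$ is the Cauchy–Schwarz inequality, since row $\alpha$ of $\Theta$ has squared norm $1-\rho_\alpha$. The number of sterile states therefore matters only at second order. Neutral-current (NC) rates are proportional to $\sum_\beta P_{\alpha\beta}$.

For $A=\mathrm{diag}(\alpha_{11},1,1)$,

$$
A^\dagger VA+v_{nc}\mathbb 1=\sqrt2G_F\,\mathrm{diag}(N_{\rm eff},0,0),\qquad N_{\rm eff}=N_e-x\left(N_e-\tfrac12N_n\right).
\tag{8}
$$

So $|\tilde S_{\beta\alpha}|^2$ is the ordinary three-flavour probability at electron density $N_{\rm eff}$. This holds to all orders in $x$, for any density profile, and also for antineutrinos.

In the Sun, Eqs. (7) and (8) give $P_{ee}=\alpha_{11}^4P_{ee}^{3\nu}[N_{\rm eff}]+C_{ee}$, as in the 3+1 treatment of Ref. [13]. The adiabatic limit is the formula of Ref. [1], apart from $C_{ee}$ and a small term proportional to $\sin^2\theta_{13}N_n$ in the potential used there. Refs. [1] and [5] thus constrain the same parameter.

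In the Earth, Eq. (8) shows that $x$ generates no potential in the $\mu$–$\tau$ sector. SK's sterile vacuum fit omits that potential as an approximation, but for our model its absence is exact. This makes Eq. (4) the right fit to compare with.

### B. Exchanging electron and muon non-unitarity

Let $T_{\alpha\beta}$ be the vector, over analysis bins, of events predicted by three-flavour oscillations for neutrinos produced with flavour $\alpha$ and arriving with flavour $\beta$. It includes charged-current (CC) and NC events, efficiencies and misidentification. Write $T=\sum_{\alpha\beta}T_{\alpha\beta}$ and $T_\tau=\sum_\alpha T_{\alpha\tau}$.

Differentiating Eq. (7) at the unitary point gives the responses to $x$ and, in SK's model, to $d$:

$$
v_x=-\sum_{\alpha\beta}(\delta_{\alpha e}+\delta_{\beta e})T_{\alpha\beta}+m,\qquad
v_d=-\sum_{\alpha\beta}(\delta_{\alpha\mu}+\delta_{\beta\mu})T_{\alpha\beta}.
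\tag{9}
$$

Here $m$ comes from the density shift in Eq. (8), which in the Earth is $\delta N_e/N_e\simeq-x/2$.

The atmosphere produces only $\nu_e$ and $\nu_\mu$, so $\delta_{\alpha e}+\delta_{\alpha\mu}=1$ in every term. Also $\delta_{\beta e}+\delta_{\beta\mu}=1-\delta_{\beta\tau}$. Adding the two responses gives

$$
v_x=-v_d+w,\qquad w=-2T+T_\tau+m .
\tag{10}
$$

This identity holds bin by bin, whatever the fluxes, cross sections and detector response. Electron non-unitarity acts as a negative $d$, plus a remainder $w$. The remainder changes only the overall rate, the rate of tau-flavour events and the Earth's electron density. SK treats all three as uncertain.

### C. Transfer of the likelihood

We use the standard linear-Gaussian description of a pull fit. Let $\Sigma$ be the statistical covariance of the bins, and let $B$ be the response to nuisance parameters $\xi$ with unit priors. For any residual vector $y$,

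$$
\min_\xi\left[(y-B\xi)^T\Sigma^{-1}(y-B\xi)+\xi^T\xi\right]=y^T(\Sigma+BB^T)^{-1}y\equiv\|y\|^2 .
\tag{11}
$$

This defines an inner product $\langle\cdot,\cdot\rangle$. Inserting the trial values $\xi=\xi_0$ and $\xi=0$ gives

$$
\|B\xi_0\|\le|\xi_0|,\qquad \|y\|^2\le y^T\Sigma^{-1}y .
\tag{12}
$$

Let $r$ be the data minus $T$. SK's profile is $\|r-d\,v_d\|^2$, so Eq. (5) fixes

$$
\|v_d\|=\frac1\sigma=65.8,\qquad \langle r,v_d\rangle=\frac{\hat d}{\sigma^2}=69.3 .
\tag{13}
$$

The profile we want is $\Delta\chi^2_{\rm atm}(x)=\|r-x\,v_x\|^2-\|r\|^2$. By Eq. (10),

$$
\Delta\chi^2_{\rm atm}(x)=\|v_d-w\|^2x^2+2\left(\frac{\hat d}{\sigma^2}-\langle r,w\rangle\right)x .
\tag{14}
$$

Suppose that $\|w\|\le\omega\le1/\sigma$, and that $\langle r,w\rangle\le z\|w\|$ for some $z\ge0$. The second condition says that the data favour a shift along $w$, essentially an overall deficit, by at most $z$ standard deviations. The triangle inequality then gives, for $x\ge0$,

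$$
\boxed{\;\Delta\chi^2_{\rm atm}(x)\ \ge\ \left(\frac1\sigma-\omega\right)^2x^2+2\left(\frac{\hat d}{\sigma^2}-z\,\omega\right)x\;}
\tag{15}
$$

The inequality holds for each coefficient separately. It requires no knowledge of $\Sigma$ or $B$, and allows $w$ to cancel as much of $v_d$ as its length permits.

### D. Leptons too heavy to be produced

In the heavy regime we follow the normalisation of Ref. [4]. Fluxes are fixed by measured lifetimes and branching ratios, and for diagonal $A$ the normalised probabilities are $|\tilde S_{\beta\alpha}|^2$. The solar factor $\alpha_{11}^4$ is absent, so Eq. (3) does not apply.

The flavour ratio is still affected. The CC cross section for flavour $\beta$ scales as $G_F^2|V_{ud}|^2\rho_\beta$, while beta decay fixes $G_F^2|V_{ud}|^2\rho_e$. CC events therefore carry a weight $\rho_\beta/\rho_e$. Likewise muon decay fixes $G_F^2\rho_e\rho_\mu$, so NC events carry a weight $\rho_\beta^2/(\rho_e\rho_\mu)$.

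The CC part of the response to $x$ is then $\sum(1-\delta_{\beta e})T^{CC}_{\alpha\beta}$. Comparison with Eq. (9) gives

$$
v_x^{h}=-\tfrac12v_d+w^h,\qquad w^h=\tfrac12\left(T^{CC}_{e\mu}-T^{CC}_{\mu e}\right)+(\tau,\ \text{NC and density terms}).
\tag{16}
$$

The two CC survival channels, which dominate the sample, cancel from $w^h$. Equation (15) holds with $1/\sigma$ and $\hat d/\sigma^2$ both halved, and with $\omega$ and $z$ referring to $w^h$.

## IV. Non-unitary solar and atmospheric fits

### A. Size of the remainder

SK does not publish $\|w\|$ or $\langle r,w\rangle$, so we assign them from its error budget [7]. The flux normalisation error is at least 7% at every energy. The errors on the $\nu_\tau$ cross section, the NC/CC ratio and the Earth's electron density are 25%, 20% and 6.8%. Absorbing $w$ into these four quantities, the first inequality of Eq. (12) gives

$$
\|w\|\lesssim\left[\left(\frac{2}{0.07}\right)^2+\left(\frac1{0.25}\right)^2+\left(\frac1{0.20}\right)^2+\left(\frac{0.5}{0.068}\right)^2\right]^{1/2}\simeq30 .
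\tag{17}
$$

This uses the smallest flux error and takes no credit for CC cross-section errors. It is an estimate rather than a strict bound, because SK's nuisance parameters do not have exactly the energy and angular shapes of the terms in $w$.

SK's three-flavour fit pulls the flux normalisations upward [14], which points to $\langle r,w\rangle<0$. We nevertheless allow a $1\sigma$ preference in the unfavourable direction.

Our *conservative* case is therefore $\omega=30$, $z=1$. We also quote the *ratio-only* case, $w=0$, which neglects the remainder. Equation (15) gives

$$
\Delta\chi^2_{\rm atm}\ge1281\,x^2+78.5\,x\quad\text{(conservative)},\qquad
\Delta\chi^2_{\rm atm}=4328\,x^2+138.5\,x\quad\text{(ratio only)}.
\tag{18}
$$

### B. Limits on $\alpha_{11}$

The solar and atmospheric samples share no events, and the oscillation parameters that SK takes from other experiments are essentially unaffected by $x$. We therefore add Eqs. (3) and (18), obtaining $\Delta\chi^2=ax^2+bx$.

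Let $u=b/(2\sqrt a)$, and let $Q$ be the upper tail of the standard normal distribution. The confidence limit at threshold $q=2.706$ (90%) or $6.635$ (99%), and the 99% credible limit for a flat prior on $x\ge0$, are

$$
x_{\rm CL}=\frac{\sqrt{u^2+q}-u}{\sqrt a},\qquad
x_{\rm cred}=\frac{Q^{-1}\!\big(0.01\,Q(u)\big)-u}{\sqrt a}.
\tag{19}
$$

Both decrease when $a$ or $b$ increases. For the credible limit, this is because the posterior is then multiplied by a decreasing function of $x$. Limits derived from Eq. (15) are therefore upper bounds on those from Eq. (14).

In the conservative case $a=2549$ and $b=179$, so $\sqrt a=50.5$, $u=1.78$ and $Q(u)=0.038$. Then $x_{\rm cred}=(3.37-1.78)/50.5=0.0315$. Using $1-\alpha_{11}=1-\sqrt{1-x}$,

$$
\boxed{\;1-\alpha_{11}<0.016\quad\text{at 99\% credibility.}\;}
\tag{20}
$$

The terms dropped in linearising Eq. (7) are of relative order $x$, about 3% at this limit.

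**Table I.** Upper limits on $1-\alpha_{11}$. Every row with entries for $a$ and $b$ follows from Eq. (19).

| Analysis | $a$ | $b$ | 90% C.L. | 99% C.L. | 99% cred. |
|---|---|---|---|---|---|
| *Averaged regime* | | | | | |
| Borexino + SNO + KamLAND [1] | – | – | – | – | 0.046 |
| All solar data, GS98 [5] | 1268 | 101 | 0.0107 | 0.0216 | 0.025 |
| **This work, conservative** | 2549 | 179 | **0.0064** | **0.0135** | **0.016** |
| This work, ratio only | 5596 | 239 | 0.0047 | 0.0096 | 0.011 |
| *Variations* | | | | | |
| (i) Conservative, $z=2$ | 2549 | 119 | 0.0084 | 0.0165 | 0.019 |
| (ii) Ratio only, $\hat d=0$ | 5596 | 101 | 0.0074 | 0.0134 | 0.014 |
| (iii) Ratio only, $\sigma=0.025$ | 2868 | 152 | 0.0071 | 0.0143 | 0.016 |
| (iv) Ratio only, $\alpha_{22}$ profiled | 3519 | 173 | 0.0063 | 0.0127 | 0.015 |
| (v) Ratio only, no solar data | 4328 | 139 | 0.0069 | 0.0132 | 0.015 |
| *Heavy regime, SK only* | | | | | |
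| Ratio only | 1082 | 69 | 0.014 | 0.027 | 0.030 |
| $\omega=10$, $z=1$ | 524 | 49 | 0.020 | 0.038 | 0.043 |

The conservative limit is a factor 2.9 below that of Ref. [1]. It is a factor 1.6 below that of Ref. [5] in either statistical convention, and it also lies below the Feldman–Cousins limits of $0.0084$ (90%) and $0.023$ (99%). In the ratio-only case the two factors become 4.1 and 2.2.

Both data sets fluctuate away from positive $x$, which tightens the limits. The gain does not rely on this. The width $a^{-1/2}$, which is independent of the central values, falls from $0.028$ for solar data to $0.020$ (conservative) or $0.013$ (ratio only).

The variations test one input at a time:

- Row (i) doubles the allowance for an overall deficit.
- Row (ii) removes SK's preference for a low $\mu/e$ ratio.
- Row (iii) widens the flavour-ratio error from about 3% to the 5% assumed in Ref. [8].
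- Row (iv) lets a muon deficit hide the electron one. We model the bound $d<0.024$ at 90% C.L. [4] as a half-Gaussian of width $0.0146$. Minimising $(d-x-\hat d)^2/\sigma^2+d^2/0.0146^2$ over $d$ leaves $(x+\hat d)^2/(\sigma^2+0.0146^2)$.
- Row (v) uses no solar model.

Each remains stronger than the solar limit.

The low-metallicity AGSS09 model gives a tighter solar bound, with $\Delta\chi^2_\odot$ crossing the two thresholds at $x=0.0145$ and $0.0314$ [5]. Equation (3) then becomes $1461x^2+165x$. Adding the atmospheric term lowers the 99% C.L. limit on $1-\alpha_{11}$ from $0.016$ to $0.011$ (conservative) or $0.0083$ (ratio only). We quote GS98 because it is the weaker of the two.

For the heavy regime we take $\omega=10$. By the second inequality of Eq. (12), this covers an r.m.s. value of $w^h/T$ of 5% over $3.8\times10^4$ events, with no help from any nuisance parameter. The heavy-regime rows also assume that SK's cross sections are anchored to beta decay rather than retuned to $\nu_\mu$ rates, so we regard them as estimates.

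### C. The constraint for LBL analyses

For a fit with $\alpha_{11}$ as the only new parameter, the external constraint consists of Eq. (2) and

$$
\Delta\chi^2=2549\,x^2+179\,x,\qquad x\ge0 .
\tag{21}
$$

If $\alpha_{22}$ is also free, and the sterile matter term is neglected as in SK's fit, Eq. (10) gives the shift of the atmospheric prediction as $(d-x)v_d+xw$. To first order $d-x=\rho_e/\rho_\mu-1$, so SK measures the factor that multiplies LBL appearance:

$$
\alpha_{11}^2/\alpha_{22}^2=1.016\pm0.015 .
\tag{22}
$$

At fixed $x$, the remainder moves the central value by $x\sigma^2|\langle w,v_d\rangle|\le x\sigma\omega=0.46\,x$. Neither constraint should be added to a fit that already contains SK atmospheric data.

## V. Conclusion

Electron and muon non-unitarity change an atmospheric sample in opposite directions, up to a remainder that is mostly an overall normalisation. We used this to transfer SK's published likelihood to $\alpha_{11}$. Together with solar data it gives $1-\alpha_{11}<0.016$ at 99% credibility and $1-\alpha_{11}<0.0064$ at 90% C.L. For a given solar model, this is to our knowledge the strongest oscillation limit that applies throughout the averaged regime.

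The identity (10) and the inequality (15) are derived in full. The numerical limit further assumes a linear-Gaussian likelihood, vanishing off-diagonal $\alpha_{ij}$, and the allowances $\omega=30$ and $z=1$. Dedicated reactor and beta-decay searches are stronger in particular mass ranges. In the heavy regime, electroweak and flavour data reach the $10^{-3}$ level [4], well beyond our estimate.

SK could remove the allowances by fitting Eqs. (7) and (8) directly. This needs only a reweighting of its three-flavour prediction and a shift of the electron density. The ratio-only row of Table I suggests that such a fit, combined with solar data, would reach about $0.011$.

## References

[1] A. López Moreno, arXiv:2401.12829.

[2] F. J. Escrihuela, D. V. Forero, O. G. Miranda, M. Tórtola and J. W. F. Valle, Phys. Rev. D **92**, 053009 (2015).

[3] M. Blennow, P. Coloma, E. Fernández-Martínez, J. Hernández-García and J. López-Pavón, JHEP **04** (2017) 153, arXiv:1609.08637.

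[4] M. Blennow et al., "Misconceptions in neutrino oscillations in presence of a non-unitary mixing," arXiv:2502.19480.

[5] K. Goldhagen, M. Maltoni, S. E. Reichard and T. Schwetz, Eur. Phys. J. C **82**, 116 (2022), arXiv:2109.14898, Table 2.

[6] M. Maltoni and T. Schwetz, Phys. Rev. D **76**, 093005 (2007).

[7] K. Abe et al. (Super-Kamiokande), Phys. Rev. D **91**, 052019 (2015), arXiv:1410.2008.

[8] M. Dentler et al., JHEP **08** (2018) 010, arXiv:1803.10661, Sec. III B.

[9] JUNO Collaboration, 207.2-day result, as quoted in "Global fit analysis of neutrino oscillations in the JUNO era," arXiv:2612.18488.

[10] M. Bustamante and Q. Liu, arXiv:2611.05170.

[11] M. C. Gonzalez-Garcia, M. Maltoni and J. P. Pinheiro, arXiv:2411.16840.

[12] C. S. Fong, H. Minakata and H. Nunokawa, JHEP **02** (2017) 114.

[13] A. Palazzo, Phys. Rev. D **83**, 113013 (2011).

[14] K. Abe et al. (Super-Kamiokande), Phys. Rev. D **97**, 072001 (2018), arXiv:1710.09126.
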